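\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\bD{\mathbb{D}}
\def\Gr{\operatorname{Gr}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}

\title{Boundedness for the Hodge structures of isolated higher Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An isolated local complete intersection (lci) singularity of dimension $n$ is $k$-rational exactly when the piece $F^{n-k}$ of its vanishing cohomology is zero. We study the rational mixed Hodge structure which this piece generates when it is not zero. For $k$-Du Bois singularities of a given dimension, we show that it is determined by a jet of bounded order of the equations. It therefore lies in finitely many algebraic families, although the Milnor number is unbounded. For hypersurfaces, the bound depends only on $n-2k$, and it suffices to bound the failure of the $k$-Du Bois property. In particular, the Hodge structures of Calabi-Yau type attached to $k$-liminal hypersurface singularities with $n-2k$ fixed form finitely many families.
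\end{abstract}
\maketitle

\section{Introduction}\label{section1}
The singularities lying just outside a well behaved class tend to be very special. Rational double points are bordered by simple elliptic and cusp singularities, and Gorenstein canonical threefold singularities by simple K3 singularities and their degenerations. In both cases a Hodge structure of Calabi-Yau type appears on the border. The theory of higher rational and higher Du Bois singularities produces infinitely many borders of this kind, the \textsl{$k$-liminal singularities} of Friedman and Laza \cite{FL1}. Their Hodge structures enter into the obstructions to smoothing Calabi-Yau varieties \cite{FL2} and into the boundary behavior of period maps \cite{Park}. Our aim is to prove a finiteness theorem for these Hodge structures, in every dimension and for every $k$.

\medskip

Let $X$ be an isolated lci singularity of dimension $n$ with Milnor fiber $M$, and let $s_p=\dim\Gr_F^pH^n(M)$. We start from the following result \cite[Theorems 5.1 and 5.3]{FL1}:

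\begin{theorem}[Friedman-Laza]\label{thmFL}
$X$ is $k$-Du Bois $\iff$ $\sum_{p=0}^ks_p=0$, and $X$ is $k$-rational $\iff$ $F^{n-k}H^n(M)=0$. \qed
\end{theorem}

The subspace $F^{n-k}$ is not defined over $\Q$. The rational object behind it is the following:

\begin{definition}\label{defT}
Let $H'$ be the smallest sub-mixed Hodge structure of $H^n(M;\Q)$ whose complexification contains $F^{n-k}$. Let $H''$ be the largest sub-mixed Hodge structure of $H'$ with $F^{n-k}H''=0$. The \textsl{$k$-transcendental part} of the vanishing cohomology is $T_k(X)=H'/H''$.
\end{definition}

For a hypersurface $\{f=0\}$ we use the smoothing given by $f$. If $X$ is $k$-Du Bois, then $T_k(X)$ can be read off from the link and does not depend on the smoothing (\S\ref{lcicase}). By Theorem~\ref{thmFL}, $X$ is $k$-rational $\iff$ $T_k(X)=0$.

Suppose that $X$ is a hypersurface and is $k$-liminal, i.e.\ $k$-Du Bois and not $k$-rational. Set $m=n-2k-1$. Then $\dim F^{n-k}=1$ by a theorem of Dimca-Saito (see \cite[\S6]{FL1}). Thus $T_k(X)$ is a simple Hodge structure of Calabi-Yau type, of level at most $m$; it is the \textsl{core} of $H^n(M)$, in the terminology of Laza used in \cite{Park}. For $m=0$, $X$ is an ordinary double point. For $m=1$, it is a suspension of a cusp or of a member of one of K.~Saito's three simple elliptic families \cite{KSaito}. For larger $m$, the finiteness results known to us concern special equations. The Newton nondegenerate simple K3 singularities give $95$ weight systems \cite{Yonemura}, and there are finiteness theorems for the weights of weighted homogeneous singularities \cite{KS}, \cite{IP}. The singularities themselves are unbounded, as the cusps already show. Moreover, the condition $\dim F^{n-k}=1$ by itself puts no bound on the rank of a simple Hodge structure of level at least two.

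Our main results make no assumption on the shape of the equations. Here $\fm$ is the maximal ideal of the ambient space.

\begin{theorem}\label{thmA}
For all integers $m$ and $g$, there is an integer $d=d(m,g)$ with the following property. Let $k\geq0$, and let $X=\{f=0\}$ be an isolated hypersurface singularity of dimension $n=2k+m+1$ with $\sum_{p=0}^ks_p\leq g$. If $X'=\{f'=0\}$ is an isolated singularity and $f'\equiv f\bmod\fm^d$, then $T_k(X')\cong T_k(X)$, compatibly with the semisimple part of the monodromy.
\end{theorem}

\begin{theorem}\label{thmB}
For every $n\geq 2$, there is an integer $d=d(n)$ with the following property. Let $X$ be an isolated $k$-Du Bois lci singularity of dimension $n$, defined in $\C^{n+r}$ by $f_1,\dots,f_r\in\fm^2$. If $X'$ is an isolated lci singularity of dimension $n$ defined by equations $f_i'\equiv f_i\bmod\fm^d$, then $X'$ is $k$-Du Bois and $T_k(X')\cong T_k(X)$.
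\end{theorem}

Unlike the bounds in the classical theory of finite determinacy, $d$ is independent of the Milnor number $\mu$. This gives:

\begin{corollary}\label{corC}
Let $X$ be as in Theorem~\ref{thmA}, respectively Theorem~\ref{thmB}. Then $X$ deforms to singularities $X_t$ such that $T_k(X_t)\cong T_k(X)$ and, for $t\neq0$, $\mu(X_t)$ is bounded in terms of $(m,g)$, respectively $n$. Hence $T_k(X)$ has bounded rank and, up to Tate twist, comes from one of finitely many algebraic families of singularities.

In particular, for each $m$, the cores of all isolated $k$-liminal hypersurface singularities of dimension $2k+m+1$, for all $k$, form finitely many families up to Tate twist.
\end{corollary}

There is also a consequence for degenerations, in which nothing is assumed about the general fiber beyond smoothness:

\begin{corollary}\label{corD}
Let $\mathcal Y\to\Delta$ be a flat projective family of $n$-folds, smooth over $\Delta^*$, such that $Y_0$ has isolated $k$-Du Bois lci singularities. Then the simple subquotients of $H^n_{\lim}$ of weight $>n$ on which $F^{n-k}\neq0$ are subquotients of the vanishing cohomology of singularities in a bounded family which depends only on $n$.
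\end{corollary}

\begin{remark}
Cones over hypersurfaces of increasing degree show that a bound on $\sum_{p\le k} s_p$ is needed. In the lci case one cannot bound the rank in terms of $m$ alone. Indeed, the cone over a smooth intersection of two quadrics in $\PP^{2k+3}$ is $k$-liminal with $m=1$, and $T_k$ has rank $2k+2$. We do not prove the lci analogue of Theorem~\ref{thmA} for $g>0$, and our integers $d$ are not effective.
\end{remark}

The model for the proof is the theorem of Koll\'ar \cite{Kollar} and de Fernex-Ein-Musta\c{t}\u{a} \cite{dFEM} that a log canonical threshold computed over a point is insensitive to terms of high order. We also borrow from these papers and from \cite{dFM} the passage to a formal limit. Their arguments work with a divisor which computes the threshold. For $k\geq1$ a $k$-liminal singularity is canonical, and we work instead with M.~Saito's microlocal $V$-filtration. For the minimal exponent and for Hodge ideals, approximate $\fm$-adic continuity statements are proved in \cite{MP1} and \cite{Approx}. We need exact equalities, in a form which retains the rational structure. The analysis in Lemma~\ref{tame} was suggested by the formulas of Yomdin, Steenbrink and M.~Saito for adding a term of high degree to a non-isolated singularity \cite{SaitoSt}.

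The paper is arranged as follows. Section~\ref{section2} develops the properties of the microlocal $V$-filtration which we use. In Section~\ref{section3}, we show by an effective argument that this filtration is unchanged by high order perturbations, as long as we stay a little below the level at which it is controlled. Section~\ref{section4} deals with that level itself, which is where the liminal Hodge structure lives. In Section~\ref{section5}, we pass from filtrations to mixed Hodge structures and deduce the results above.

\subsection*{Notations and Conventions}
Sections~\ref{section2}--\ref{section4} concern analytic germs, and all functions whose $V$-filtration is considered are nonzero and vanish at the base point. We use mixed Hodge modules \cite{MHP}, \cite{MHM}, and write $\varphi_\Phi$ for the vanishing cycles of the constant Hodge module with respect to $\Phi$. The link of $X$ is denoted by $L$, and $\cJ$ denotes a multiplier ideal.

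\section{Some general results on the microlocal $V$-filtration}\label{section2}

\subsection{The ideals $I^\gamma$}
Let $\Phi$ be a germ of a function on a complex manifold with local ring $\cO$. The microlocalized graph module of $\Phi$ is $\cO[z,z^{-1}]$, where $z=\partial_t^{-1}$. A vector field $\xi$ and the operator $\theta=\partial_tt$ act by
$$\xi\cdot u=\xi(u)-z^{-1}\xi(\Phi)u,\qquad \theta\cdot u=z\partial_zu+z^{-1}\Phi u,$$
as if $u$ stood for $ue^{-\Phi/z}$. The microlocal $V$-filtration $V^\gamma=V^\gamma(\Phi)$ is decreasing, exhaustive and left continuous, with discrete rational jumps. Each $V^\gamma$ is finitely generated over $\cD[z]$ and stable under $\theta$, $zV^\gamma=V^{\gamma+1}$, and $\theta-\gamma$ is nilpotent on $\cM^\gamma(\Phi)=V^\gamma/V^{>\gamma}$. Our reference for these facts and for those which follow is \cite[\S1.1, \S2.1]{MSS}; see also \cite{SaitoMic}.

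\begin{definition}
Let $I^\gamma(\Phi)=V^\gamma\cap\cO[z]$, and let $J^\gamma(\Phi)\subseteq\cO$ be its image modulo $z$. Define $I^{>\gamma}$ and $J^{>\gamma}$ similarly.
\end{definition}

The $J^\gamma$ are the microlocal, or higher, multiplier ideals (cf.\ \cite{SY}). The $I^\gamma$ are ideals of $\cO[z]$, and $I^{>0}=\cO[z]$. Thus $z^{\lceil\gamma\rceil}\in I^\gamma$ for $\gamma>0$, and Nakayama's lemma is available. The minimal exponent of $\Phi$ is at least $\gamma$ $\iff$ $1\in I^\gamma$. For $0<\gamma<1$, $I^{>\gamma}$ is generated by $z$ and $\cJ(\Phi^\gamma)$. These constructions commute with adding variables on which $\Phi$ does not depend. Multiplying $\Phi$ by a unit amounts to rescaling $z$ by that unit.

The module $\cM^\gamma$ is a monodromy eigenspace of the $\cD$-module underlying $\varphi_\Phi$. Up to a shift, its Hodge filtration is
$$F_j\cM^\gamma=z^{-j}I^{\gamma+j}/z^{-j}I^{>\gamma+j}.$$
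In particular, $F_0\cM^\gamma=I^\gamma/I^{>\gamma}$ and $F_j\cM^\gamma=0$ for $j\leq-\gamma$.

If $\sigma$ is a coordinate, let $U$ be the Kashiwara-Malgrange filtration of $\cM^\gamma[\sigma^{-1}]$ along $\sigma=0$, indexed so that $\sigma\partial_\sigma-a$ is nilpotent on $\Gr_U^a$. Sections of $U^a$ are said to have \textsl{$\sigma$-order} $\geq a$. Under a base change $s=\sigma^q$, the $\sigma$-order is $q$ times the $s$-order.

\begin{lemma}\label{hodge}
Let $\gamma>0$ and $p=\lceil\gamma\rceil$.
\begin{enumerate}
\item[\rm(i)] A section of $F_0\cM^\gamma$ supported in the zero set of an ideal $\fa$ is killed by $\fa^p$.
\item[\rm(ii)] The image of $F_0\cM^\gamma$ in $\cM^\gamma[\sigma^{-1}]$ has $\sigma$-order $\geq-p$. It contains every section of $\sigma$-order $\geq0$ which lies in $F_0$ over $\sigma\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the largest submodule supported in the zero set of $\fa$, we have $\fa F_j\subseteq F_{j-1}$ \cite[3.2.6]{MHP}. Next, $F_j\Gr_U^a=\partial_\sigma F_{j-1}\Gr_U^{a+1}$ for $a<-1$ \cite[3.2.1]{MHP}. Since $F_{-p}=0$, this gives (i) and the first half of (ii). The second half is \cite[3.2.2]{MHP}.
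\end{proof}

\subsection{Sums, restrictions and modifications}
The next lemma adapts known results on the ideals $J^\gamma$ (\cite{MSS}, \cite{SY}) to the $I^\gamma$.

\begin{lemma}\label{sum}
In the following, the sums are over $a,b\geq0$ with $a+b=\gamma$.
\begin{enumerate}
\item[\rm(i)] If $\Phi$ and $\Psi$ involve disjoint sets of variables, then $I^\gamma(\Phi+\Psi)=\sum I^a(\Phi)I^b(\Psi)$.
\item[\rm(ii)] If $H$ is a submanifold, then $I^\gamma(\Phi|H)\subseteq I^\gamma(\Phi)|H$.
\item[\rm(iii)] For all $\Phi$ and $\Psi$, $I^\gamma(\Phi+\Psi)\subseteq\sum I^a(\Phi)I^b(\Psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The right side is contained in the left by \cite[(1.2.3)]{MSS}, and they agree modulo $z$ by \cite[(2.2.3)]{MSS}. Since $I^\gamma\cap z\cO[z]=zI^{\gamma-1}$, we conclude by induction on $\lceil\gamma\rceil$.

\smallskip
\noindent(ii) We may assume that $H=\{\sigma=0\}$. Let $p=\lceil\gamma\rceil$ and $\alpha=\gamma-p$. As $\alpha<1$,
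\begin{equation}\label{unmicro}
z^{-p}I^\gamma=F_pV^\alpha(\cO[\partial_t])\oplus z\cO[z],
\end{equation}
where $\cO[\partial_t]$ is the usual graph module and $F_p$ refers to the degree in $\partial_t$. Morphisms of mixed Hodge modules are strict for $F$ on the graph modules and on each $\Gr_V$. Hence $F_pV^\alpha$ is exact on the graph modules of
$$0\to\cO\to\cO(*H)\to\cH^1_H(\cO)\to0.$$
Given $w\in F_pV^\alpha(\cO_H[\partial_t])$, lift the class $[w/\sigma]$ to $u\in F_pV^\alpha(\cO(*H)[\partial_t])$. Then $\widetilde w=\sigma u$ has no pole, lies in $F_pV^\alpha(\cO[\partial_t])$, and restricts to $w$.

\smallskip
\noindent(iii) Apply (i) on the product and restrict to the diagonal.
\end{proof}

\begin{lemma}\label{modif}
Let $\Psi(x,w)$ and $h(x)$ be germs vanishing at the origin, with $w\in\C$, and let $\pi(x,s)=(x,sh(x))$. Then, at the point $(x,s)=(0,1)$,
$$h^{\lceil\gamma\rceil+1}\pi^*I^\gamma(\Psi)\subseteq I^\gamma(\pi^*\Psi).$$
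\end{lemma}
\begin{proof}
With $p$ and $\alpha$ as in (\ref{unmicro}), let $u\in F_pV^\alpha(\cO[\partial_t])$. The map $\pi$ is a smooth chart of the blowup of $(w,h)$, so it extends to a projective modification $\widetilde\pi$ with smooth source. We pass to right $\cD$-modules. The trace $\cH^0\widetilde\pi_+\omega\to\omega$ is a split surjection of Hodge modules, and the direct image of the graph module is bistrict for $F$ and $V$ (\cite[3.3.17]{MHP}; cf.\ \cite[\S3]{BS}). So $u\,dx\wedge dw$ is the trace of a degree zero class in $F_pV^\alpha$ of the complex computing this direct image. As the relative Spencer complex lies in degrees $\leq0$, such a class is represented near $(0,1)$ by a section of its degree zero term. Thus, where $h\neq0$,
$$u\,dx\wedge dw=\sum_{|\kappa|\leq p}(u_\kappa\,dx\wedge ds)\cdot\partial^\kappa.$$
Here $u_\kappa$ lies in $F_{p-|\kappa|}V^\alpha$ for $\pi^*\Psi$, and the derivatives $\partial^\kappa$ are taken in the coordinates $(x,w)$. Each of $\partial_{x_i},\partial_w$ sends $h^j\cO$ to $h^{j-1}\cO$ on the source of $\pi$. Hence $\partial^\kappa\circ h^p$ is a holomorphic differential operator there, of order $\leq|\kappa|$. Multiplying on the right by $h^p$ and using $dx\wedge dw=h\,dx\wedge ds$, we find that $h^{p+1}\pi^*u\in F_pV^\alpha$.
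\end{proof}

\subsection{Perturbations}

\begin{lemma}\label{homog}
Let $G(x,c)$ be homogeneous of degree $K\geq2$ in $x=(x_1,\dots,x_N)$, with critical locus in $\{x=0\}$. Give $x_i$, $c$, $z$ the weights $1/K$, $0$, $1$. At a point with $x=0$, the ideal $I^b(G)$ contains all homogeneous elements of weight $\geq b$, and is generated by homogeneous elements of weight $\geq b-(N+b)/K$.
\end{lemma}
\begin{proof}
The ideals are homogeneous by $\C^*$-equivariance. Let $u\neq0$ be homogeneous of weight $w$. The intersection of all the $V^\gamma$ is an ideal of $\cO[z,z^{-1}]$ which is stable under the ordinary partial derivatives. If it contained $u$ it would contain $1$, which is impossible since $G$ is singular. So $u$ has a nonzero class in $F_0\cM^\gamma$ for some $\gamma$. By Euler's formula,
$$\sum_i\partial_{x_i}\cdot(x_iu)=(N+Kw-K\theta)\cdot u.$$
By Lemma~\ref{hodge}(i) and Kashiwara's equivalence, the class of $u$ is a sum of eigenvectors of $\sum\partial_{x_i}x_i$ with eigenvalues $-j$, $0\leq j<\gamma$. Hence $\gamma=w+(N+j)/K$ for some such $j$, and so $\gamma-(N+\gamma)/K\leq w\leq\gamma$.
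\end{proof}

\begin{lemma}\label{exp}
\begin{enumerate}
\item[\rm(i)] If the Jacobian ideal of $\Phi$ contains $\fa^K$, then $\fa^{(K+1)j}\subseteq I^j(\Phi)$ for all $j\geq0$.
\item[\rm(ii)] Suppose that $\Psi^j\in I^{j+c_j}(\Phi)$, with $c_j\to\infty$. Then multiplication by $e^{-\Psi/z}$ is a $\cD[z,z^{-1}]$-linear map from the module of $\Phi+\Psi$ to the $V$-adic completion of the module of $\Phi$, and it preserves $V^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\fa^i\subseteq I^j$ and $h\in\fa^{i+1}$, then $h\xi(\Phi)=z(\xi(h)-\xi\cdot h)\in I^{j+1}$ for every vector field $\xi$.

\smallskip
\noindent(ii) The series converges, and the map commutes with $\cD$, $z$ and $\theta$. By finite generation, there is a constant $c$ such that it sends $V^\gamma$ into $V^{\gamma-c}$ for every $\gamma$. For $u\in V^\gamma$, choose a polynomial $P$ with all roots $\geq\gamma$ and $P(\theta)u\in V^{\gamma+c}$. Since $P(\theta)$ is invertible on $\Gr_V^{\gamma'}$ for $\gamma'<\gamma$, the image of $u$ lies in $V^\gamma$.
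\end{proof}

The following converse to Lemma~\ref{sum}(ii) will be used twice, the second time with $\rho<1$.

\begin{lemma}\label{coeff}
Suppose that $G^j\in I^{\varepsilon j-1}(\Phi)$ for all $j$, where $0\leq\varepsilon\leq 1$. Fix $\gamma$ and $\rho>1-\varepsilon$. Then there is a constant $C$ such that, for all $q\gg0$ and a new variable $\sigma$,
$$\sum_iu_i\sigma^i\in I^\gamma(\Phi+\sigma^qG)\implies u_i\in I^{\gamma-(\rho i+C)/q}(\Phi)\quad\text{for all }i<q.$$
\end{lemma}
\begin{proof}
Let $q'=\lceil q/\rho\rceil$, $\Phi_0=\Phi+\sigma^{q'}$ and $\Psi=\sigma^qG$. Let $P^a$ be the set of $v=\sum v_i\sigma^i$ such that $v_i\in V^{a-i/q'}(\Phi)$ for all $i<q$. By Lemma~\ref{homog},
\begin{equation}\label{Pmult}
I^b(\pm\sigma^{q'})\cdot P^a\subseteq P^{a+b-(1+b)/q'}.
\end{equation}
By Lemmas~\ref{sum}(i) and \ref{homog}, $\Psi^j\in I^{(\varepsilon+q/q')j-1}(\Phi_0)$, and $\varepsilon+q/q'\to\varepsilon+\rho>1$. Thus Lemma~\ref{exp}(ii) applies. It gives a $j_0$, independent of $q\gg 0$, such that for $a\leq\gamma$ and $v\in I^a(\Phi_0+\Psi)$,
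$$v\sum_{j\leq j_0}\frac{(-\Psi/z)^j}{j!}\in z^{-j_0}I^{a+j_0}(\Phi_0).$$
The left side is congruent to $v$ modulo $\sigma^q$. By Lemma~\ref{sum}(i) and (\ref{Pmult}), it follows that $v\in P^{a-(1+\gamma+j_0)/q'}$. Now apply Lemma~\ref{sum}(iii) to $\Phi+\sigma^qG=(\Phi_0+\Psi)-\sigma^{q'}$ and use (\ref{Pmult}) again. We obtain $I^\gamma(\Phi+\sigma^qG)\subseteq P^{\gamma-(2+2\gamma+j_0)/q'}$. This suffices, since $1/q'\leq\rho/q$.
\end{proof}

\section{Stability below the critical level}\label{section3}

The result of this section holds for arbitrary singularities.

\begin{theorem}\label{effective}
Let $\fa\subsetneq\cO$ be an ideal with $N$ generators, and suppose that $\fa^\ell\subseteq I^a(\Phi)$. There is a constant $C=C(N,\ell,a)$ such that, for all $K\geq1$ and $G\in\fa^K$,
$$I^\gamma(\Phi+G)=I^\gamma(\Phi)\quad\text{for all }\gamma\leq a-C/K.$$
\end{theorem}
\begin{proof}
Let $p=\lceil a\rceil$ and $\ell'=p\ell$. Take $C=(p+1)(\ell+N+\ell'+p+2)$. We may assume that $K>C/a$, since otherwise there is nothing to prove.

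\smallskip
\noindent\textsl{Step 1: An approximate statement.} Let $\varepsilon=(\ell+N)/K<\min(1,a)$ and $a'=a-\varepsilon$. By Skoda's theorem \cite[\S9.6]{Laz}, for $b>\varepsilon$,
$$J^b(-G)\subseteq\cJ(G^\varepsilon)\subseteq\cJ(\fa^{\ell+N})\subseteq\fa^{\ell+1}.$$
In particular $\Phi\neq-G$. Lemma~\ref{sum}(iii) now gives $\fa^\ell\subseteq J^{a'}(\Phi+G)+\fa^{\ell+1}$, so that $\fa^\ell\subseteq J^{a'}(\Phi+G)$ by Nakayama's lemma. As $z^p\in I^{a'}$, we conclude that
\begin{equation}\label{approx}
\fa^{\ell'}\subseteq I^{a'}(\Phi+G)\quad\text{for every }G\in\fa^K.
\end{equation}
By polarization, every element of $\fa^K$ is a finite sum of $K$-th powers of elements of $\fa$. We add these one at a time. Set $a''=a'-(\ell'+p+2)/K$. By (\ref{approx}), it is enough to prove the following: if $h\in\fa$, and $\fa^{\ell'}$ is contained in both $I^{a'}(\Phi)$ and $I^{a'}(\Phi+h^K)$, then $I^\gamma(\Phi)=I^\gamma(\Phi+h^K)$ for $\gamma\leq a''$.

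\smallskip
\noindent\textsl{Step 2: The derivative of the family.} For $q\geq1$, let $\Phi_q=\Phi+\sigma^qh^K$. We claim that
\begin{equation}\label{KS}
\sigma^{q-1}h^K\in I^{a''+1}(\Phi_q)
\end{equation}
at every point of the $\sigma$-axis over the base point. Let $w$ be a new variable and $j=K-\ell'-p-2$. By the formula for multiplier ideals of monomials, $\sigma^{q-1}w^j\in I^{j/K}(\sigma^qw^K)$. Lemma~\ref{sum}(i) gives
$$h^{\ell'}\sigma^{q-1}w^j\in I^{a'+j/K}(\Phi+\sigma^qw^K).$$
Note that $a'+j/K=a''+1\leq p+1$. Substituting $w=sh$ and applying Lemma~\ref{modif}, we get $\sigma^{q-1}h^K\in I^{a''+1}(\Phi+\sigma^qs^Kh^K)$ near $s=1$. Replacing the coordinate $\sigma$ by $\sigma s^{K/q}$ removes $s$ from the function, and (\ref{KS}) follows.

\smallskip
\noindent\textsl{Step 3: Conclusion.} Let $\gamma\leq a''$ and $u\in I^\gamma(\Phi_q)$. By (\ref{KS}), the ordinary derivative
$$\frac{\partial u}{\partial\sigma}=\partial_\sigma\cdot u+qz^{-1}\sigma^{q-1}h^Ku$$
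is again in $I^\gamma(\Phi_q)$. So $I^\gamma(\Phi_q)$ is generated by elements independent of $\sigma$. By coherence, it is extended from a single ideal $I\subseteq\cO[z]$ along the whole $\sigma$-axis. Looking near $\sigma=1$, we see that $I$ does not depend on $q$. Lemma~\ref{sum}(ii) gives $I^\gamma(\Phi)\subseteq I$. Lemma~\ref{coeff}, with $\varepsilon=0$, $i=0$ and $q\to\infty$, gives the opposite inclusion. The same argument applies to $\Phi+h^K$, whose family for $q=1$ is a translate of $\Phi_1$. Hence $I^\gamma(\Phi+h^K)=I$ as well.
\end{proof}

\section{Stability at the critical level}\label{section4}

Theorem~\ref{effective} says nothing about $I^a/I^{>a}$. This gap cannot be closed by increasing $a$ a little, since the second spectral number of a cusp can be arbitrarily close to the first.

Fix $N$ and $r$. For an $r$-tuple $f=(f_1,\dots,f_r)$ in the maximal ideal $\fm$ of $\C\{x_1,\dots,x_N\}$, consider the germ at $(x,y)=(0,0)$ of
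$$\Phi_f=f_1+y_2f_2+\cdots+y_rf_r.$$
From now on $\fa=(x_1,\dots,x_N)$, whatever other variables are present. We call $f$ \textsl{isolated} if the Jacobian ideal of $\Phi_f$ contains a power of $\fa$. This holds if $f$ defines an isolated lci singularity of codimension $r$. Our goal is:

\begin{theorem}\label{uniform}
Let $\beta\geq1$ and $\ell\geq0$ be integers. There is an integer $d=d(N,r,\beta,\ell)$ with the following property. If $f$ and $f'$ are isolated, $f'\equiv f\bmod\fm^d$, and $\fa^\ell\subseteq I^\beta(\Phi_f)$, then
\begin{equation}\label{equal}
I^\gamma(\Phi_{f'})=I^\gamma(\Phi_f)\text{ for all }\gamma\leq\beta,\quad\text{and}\quad I^{>\beta}(\Phi_{f'})=I^{>\beta}(\Phi_f).
\end{equation}
\end{theorem}

We first prove this when $f$ is close to a tuple, possibly non-isolated, which has a resolution with bounded multiplicities.

\subsection{Tuples with bounded multiplicities}

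\begin{definition}
An $r$-tuple $h$ in $\fm$ is \textsl{$B$-tame} if there is a projective modification $\pi$ of $(\C^N,0)$ with smooth source, on which the ideals $(h)$ and $\fm$ define divisors whose sum has normal crossings, and all multiplicities of the first divisor are at most $B$.
\end{definition}

\begin{lemma}\label{tame}
Let $h$ be $B$-tame, $D=B!$ and $K>B$. Let $G=\sum_{|\kappa|=K}c_\kappa x^\kappa$, where the $c_\kappa$ are new variables.
\begin{enumerate}
\item[\rm(i)] The jumps of $I^\gamma(\Phi_h)$ lie in $\frac1D\Z$.
\item[\rm(ii)] If $D|q$ and $q\gamma\notin\Z$, then $\cM^\gamma(\Phi_h+\sigma^qG)$ has no $\sigma$-torsion.
\item[\rm(iii)] The jumps of the filtration by $s$-order on $\cM^\gamma(\Phi_h+sG)[s^{-1}]$ lie in $-\gamma+\frac1D\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pull back by the product of $\pi$ with the identity in the other variables. The nearby cycles of any function are a direct summand of the direct image of the nearby cycles of its pullback, so we may argue upstairs. There, $\Phi_h$ is a monomial times a function $v$ which is either a unit or has a nonzero $y$-derivative. Likewise $G$ is a monomial times a function $v'$ which has a nonzero $c$-derivative. Hence $\Phi_hG$ has normal crossings, and the multiplicities of $\Phi_h$ divide $D$. This proves (i).

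A common component of the two divisors lies over $x=0$, and has multiplicity at least $K>B$ in $G$. So each zero of $\Phi_h$ upstairs is of one of two types:
\begin{enumerate}
\item[(a)] some local coordinate $u$ occurs in $\Phi_h$, say with exponent $a$, and does not occur in $G$;
\item[(b)] $G=e\Phi_h$, where $e$ vanishes at the point.
\end{enumerate}
In case (a), if $G$ is not a unit, we can make $G$ an exact monomial by rescaling one of its coordinates, and then do the same for $\Phi_h$ by rescaling $u$. If $G$ is a unit, which does not happen over $x=0$, we absorb it into $\sigma^q$.

\smallskip
\noindent(ii) Consider a point with $\sigma=0$. In case (a), $\Phi_h+\sigma^qG$ is homogeneous of degree $q$ when $u$ has weight $q/a$, $\sigma$ has weight $1$, and the other coordinates have weight $0$. In case (b), it is a unit times $\Phi_h$. In both cases the $q$-th power of the local monodromy is the identity. Thus, if $q\gamma\notin\Z$, the perverse sheaves corresponding to $\cM^{\pm\gamma}$ have zero stalks along $\sigma=0$. As they are dual to each other, neither has a nonzero subobject supported there.

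\smallskip
\noindent(iii) Put $s=\tau^{-D}$ and $\Psi=\tau^D\Phi_h+G$, so that $\Phi_h+sG=s\Psi$. The vanishing cycles of $\Psi$ are supported in $x=0$. Let $o$ be a point upstairs over $x=0$. Along $\{o\}\times\C^*_\tau$, there is a change of coordinates over $\C^*_\tau$, fixing this curve, which makes $\Psi$ independent of $\tau$. In case (a), replace $u$ by $\tau^{D/a}u$. In case (b), take a coordinate $u$ occurring in $\Phi_h$ with exponent $a$, arrange that $\Phi_h$ is an exact monomial, and replace $u$ by $\tau^{D/a}(1+\tau^{-D}e)^{1/a}u$. So, over $x=0$, the cohomology sheaves of the nearby cycles are constant along each $\{o\}\times\C^*$, and hence are pulled back along the projection which forgets $\tau$. The same holds for their direct images under $\pi$. Therefore $\varphi_\Psi$ has unipotent monodromy around $\tau=\infty$.

Now the modules of $s\Psi$ and $\Psi$ are identified by $z=sz'$. Under this identification the operator $s\partial_s$ for $\Psi$ becomes $s\partial_s+\theta$. Its exponents lie in $\frac1D\Z$, and $\theta-\gamma$ is a nilpotent endomorphism of $\cM^\gamma$. This proves (iii).
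\end{proof}

\begin{proposition}\label{key}
For every $B$, there is an integer $d(B)$, depending also on $N,\beta,\ell$, with the following property. Suppose that $f$ and $f'$ are isolated, that both are congruent modulo $\fm^{d(B)}$ to a $B$-tame tuple $h$, and that $\fa^\ell\subseteq I^\beta(\Phi_f)$. Then {\rm(\ref{equal})} holds.
\end{proposition}
\begin{proof}
Let $D=B!$, $q_0=(2\beta+2)D$ and $\eta=1/(2q_0)$. With $C=C(N,\ell,\beta)$ as in Theorem~\ref{effective}, choose $K>B$ such that
$$\eta K\geq\max\{C,\ 4(N+\beta+1),\ 4(\ell+\beta)\},$$
and set $d(B)=(K+1)(\beta+2)$. Let $G$ be as in Lemma~\ref{tame}. We regard all ideals as extended to the variables $c_\kappa$. By Theorem~\ref{effective} and Lemma~\ref{tame}(i),
$$\fa^\ell\subseteq I^{\beta-\eta}(\Phi_h)=I^\beta(\Phi_h).$$
Call this ideal $I$.

From now on, $f$ denotes any isolated tuple congruent to $h$ modulo $\fm^{d(B)}$. We show that the ideals in (\ref{equal}) do not depend on $f$. Theorem~\ref{effective}, applied to $\Phi_h$, shows that $I^\gamma(\Phi_f)=I^\gamma(\Phi_h)$ for $\gamma\leq\beta-\eta$. It also shows that $I^{\beta-\eta}(\Phi_h+\sigma^qG)$ is generated by $I$ for every $q$.

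\smallskip
\noindent\textsl{Step 1: The two families agree for $s\neq0$.} Where $s\neq0$, the Jacobian ideals of $\Phi_f+sG$ and $\Phi_h+sG$ contain $\fa^K$. By Lemma~\ref{exp}(i), $(\Phi_f-\Phi_h)^j\in I^{(\beta+2)j}$ for both functions. Apply Lemma~\ref{exp}(ii) in both directions. For $\gamma<\beta+1$, it shows that over $s\neq0$ the two functions have the same ideals $I^\gamma$, and that there is an isomorphism of their $\cD$-modules $\cM^\gamma$ which is the identity on $F_0=I^\gamma/I^{>\gamma}$. By regularity, it extends to an isomorphism of the modules $\cM^\gamma[s^{-1}]$.

Let $\cS^\gamma$ be the ideal of germs at the origin which lie in these ideals $I^\gamma$ over $s\neq0$, i.e.\ their saturation with respect to $s$. Let $\cS^\gamma_0$ be its image at $s=0$. These ideals do not depend on $f$. We have $\cS_0^{\beta-\eta}=I$ and, by Lemma~\ref{sum}(ii),
\begin{equation}\label{easy}
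I^\gamma(\Phi_f)\subseteq\cS^\gamma_0.
\end{equation}

\smallskip
\noindent\textsl{Step 2: If $|\gamma-\beta|\leq\eta$ and $u\in\cS^\gamma$, then the class of $u$ in $\cM^\gamma[s^{-1}]$ has $s$-order $\geq\beta-\gamma$.} We check this using $h$. Put $s=\sigma^{q_0}$. Since $u\in\cS^{\beta-\eta}$, which is generated by $I$, we have $u\in I^{\beta-\eta}(\Phi_h+\sigma^{q_0}G)$. Go through the jumps $\gamma'\in[\beta-\eta,\gamma)$ in increasing order. At each one, the class of our element is $\sigma$-torsion. If $\gamma'\neq\beta$, this class is zero by Lemma~\ref{tame}(ii). If $\gamma'=\beta$, it is killed by $\sigma^\beta$ by Lemma~\ref{hodge}(i). Hence $\sigma^\beta u\in I^\gamma(\Phi_h+\sigma^{q_0}G)$. By Lemma~\ref{hodge}(ii), the class of $u$ has $s$-order $\geq-(2\beta+1)/q_0$. Now
$$\gamma-\frac{2\beta+1}{q_0}>\beta-\frac1D,$$
so Lemma~\ref{tame}(iii) improves this bound to $\beta-\gamma$.

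\smallskip
\noindent\textsl{Step 3: Transfer to $f$.} Keep $\gamma$ and $u$ as in Step 2. Put $s=\sigma^q$, where $q$ is large and $i=q(\gamma-\beta)$ is an integer. Note that $i<q$. The class of $\sigma^iu$ has $\sigma$-order $\geq0$. By Step 1 and Lemma~\ref{hodge}(ii), it is the class of some
$$u'=\sum_ju'_j\sigma^j\in I^\gamma(\Phi_f+\sigma^qG).$$
Saturation commutes with the flat base change $s=\sigma^q$. So, if $\gamma<\beta$, then $u-\sigma^{-i}u'$ lies in the ideal generated by $\cS^{>\gamma}$, and $u|_{s=0}\in\cS_0^{>\gamma}$. Thus $\cS_0^\beta=I$. If $\gamma\geq\beta$, then $\sigma^iu-u'$ lies in the ideal generated by $\cS^{>\gamma}$, and hence in the ideal generated by $\cS_0^{>\gamma}$ and $\sigma^q$. Comparing coefficients of $\sigma^i$ gives
$$u|_{s=0}\equiv u'_i\bmod\cS_0^{>\gamma}.$$
Since $f$ is isolated and $G\in\fa$, Lemma~\ref{exp}(i) shows that Lemma~\ref{coeff} applies to $\Phi_f$ and $G$ with some $\varepsilon>0$, and so with some $\rho<1$. Therefore
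$$u_i'\in I^{\beta+(1-\rho)(\gamma-\beta)-C'/q}(\Phi_f),$$
with $C'$ independent of $q$. For $q\gg0$, this puts $u_i'$ in $I^\beta(\Phi_f)$ if $\gamma=\beta$, and in $I^{>\beta}(\Phi_f)$ if $\gamma>\beta$. Running through the finitely many jumps, we obtain
\begin{equation}\label{hard}
I\subseteq I^\beta(\Phi_f)+\cS_0^{\beta+\eta},\qquad\cS_0^{>\beta}\subseteq I^{>\beta}(\Phi_f)+\cS_0^{\beta+\eta}.
\end{equation}

\smallskip
\noindent\textsl{Step 4: The remainder.} Work at a point with $x=0$ and $s\neq0$, and let $0\le b\leq\beta+\eta$. By Lemma~\ref{homog}, $I^b(sG)$ lies in the ideal generated by the monomials $x^\kappa z^j$ with $|\kappa|/K+j\geq b-\eta/4$. For each of these, either $|\kappa|\geq\eta K/4\geq\ell+\beta$ or $j\geq b-\eta/2$. By Lemma~\ref{sum}(iii),
$$I^{\beta+\eta}(\Phi_f+sG)\subseteq I^{\beta+\eta/2}(\Phi_f)+\fa^{\ell+\beta}\qquad\text{over }s\neq0.$$
The right side does not involve $s$, so it is saturated. Hence $\cS_0^{\beta+\eta}\subseteq I^{>\beta}(\Phi_f)+\fa^{\ell+\beta}$. As $\fa^{\ell+\beta}\subseteq\fa I$, it follows from (\ref{easy}), (\ref{hard}) and Nakayama's lemma that $I^\beta(\Phi_f)=I$. Then $I^\gamma(\Phi_f)=I$ for all $\gamma\in[\beta-\eta,\beta]$.

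Finally, $\cM^\beta(\Phi_f)$ is supported in $x=0$, so $\fa^{\ell+\beta}\subseteq I^{>\beta}(\Phi_f)$ by Lemma~\ref{hodge}(i). Using (\ref{easy}) and (\ref{hard}) once more, we get $I^{>\beta}(\Phi_f)=\cS_0^{>\beta}$, which is independent of $f$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Suppose that for every $i$ there is a counterexample $f^{(i)},f'^{(i)}$ with $d=i$. Let $\Bbbk$ be the ultrapower of $\C$ for a nonprincipal ultrafilter. The coefficients of the $f^{(i)}$ define a tuple $\widehat f$ in $\Bbbk[[x]]$. If $f\equiv0\bmod\fm^{2e}$, then $J^\beta(\Phi_f)\subseteq\cJ(\Phi_f^{1/2})\subseteq\fa^{e-N+1}$. So the orders of the $f^{(i)}$ are bounded, and $\widehat f\neq0$.

By \cite{Hironaka}, there is a projective birational morphism $Y\to\operatorname{Spec}\Bbbk[[x]]$, with $Y$ regular, on which $(\widehat f)$ and $\fm$ define divisors whose sum has simple normal crossings. Let $B$ bound the multiplicities of the first divisor. Embed $Y$ in $\PP^e$ over $\Bbbk[[x]]$. Since $Y$ is regular, it is covered by finitely many affine open sets, each cut out by $e$ equations in an open subset of $\PP^e$. We may assume that, on each of them, both ideals are generated by monomials in chosen equations for the components of the divisor. Also, the morphism is an isomorphism away from the zeros of some $a\neq0$ in $\Bbbk[[x]]$.

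These data are of finite presentation. By Artin approximation \cite{Artin}, there are data $h,Y',a'$ of the same form over the henselization of $\Bbbk[x]$ at $0$, agreeing with them modulo any prescribed power of $\fm$. Take this power to be at least $d(B)$ and greater than the order of $a$. At each closed point, $Y'$ has dimension at least $N$, by the count of equations, and has the same cotangent space as $Y$. So $Y'$ is regular, and the divisor on it has normal crossings with the same multiplicities. The closed fiber is connected, so $Y'$ is irreducible. It is birational to the base since $a'\neq0$.

Now spread out $h$ and $Y'$, on an \'etale neighborhood of the origin, over a finitely generated $\Q$-subalgebra $A\subseteq\Bbbk$ which contains the coefficients of $\widehat f$ in degrees $<d(B)$. After localizing $A$, every homomorphism $A\to\C$ specializes $h$ to a $B$-tame tuple. Since $A$ is finitely presented, the inclusion $A\subseteq\Bbbk$ is induced by homomorphisms $A\to\C$, defined for almost all $i$, which send those coefficients to the coefficients of $f^{(i)}$. Hence, for infinitely many $i$, $f^{(i)}$ is congruent modulo $\fm^{d(B)}$ to a $B$-tame tuple. For $i\geq d(B)$ this contradicts Proposition~\ref{key}.
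\end{proof}

\section{Proofs of the main theorems}\label{section5}

By classical finite determinacy, we may replace $f$ and $f'$ by long enough Taylor polynomials. So from now on everything is algebraic.

\subsection{Comparison of the vanishing cycles}

\begin{definition}
A complex of mixed Hodge modules is \textsl{$p$-negligible} if $F_{-p}=0$ on the right $\cD$-modules underlying its cohomology. For a mixed Hodge structure, this means that $F^p=0$. We write $\cK\sim_p\cK'$ if $\cK$ and $\cK'$ are joined by a chain of morphisms with $p$-negligible cones.
\end{definition}

By strictness, the $p$-negligible complexes form a triangulated subcategory. The formulas for the Hodge filtration in \cite{MHP}, \cite{MHM} show that the lowest index at which $F$ is nonzero does not decrease under proper direct image or localization along a divisor. Hence $\sim_p$ is preserved by all direct images and by local cohomology $R\Gamma_A$. A morphism of mixed Hodge structures which is bijective on $F^{n-k}$ induces an isomorphism on the subquotients of Definition~\ref{defT}. Thus $T_k$ depends only on the class of $H^n(M)$ for $\sim_{n-k}$.

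We treat two cases together:
\begin{enumerate}
\item[(H)] $Z=\C^N$, $r=1$, and $\Phi=f$, $\Phi'=f'$;
\item[(L)] $Z=\C^N\times(\C^r-\{0\})$, and $\Phi=\sum y_if_i$, $\Phi'=\sum y_if_i'$.
\end{enumerate}
Let $A=\{x=0\}\subseteq Z$. In case (L), near any point of $A$, a linear change of the $f_i$ makes $\Phi$ a unit times a function $\Phi_f$ as in Section~\ref{section4}. So Theorem~\ref{uniform} applies at every point of $A$, with the same $d$.

\begin{proposition}\label{compare}
Suppose that $f$ and $f'$ define isolated lci singularities of codimension $r$ at $0$, that $\fa^\ell\subseteq I^\beta(\Phi)$ along $A$, and that $f'\equiv f\bmod\fm^{d+1}$, with $d$ as in Theorem~\ref{uniform}. Then
$$R\Gamma_A\varphi_\Phi\sim_pR\Gamma_A\varphi_{\Phi'},\qquad p=\dim Z-\beta,$$
through morphisms which commute with the semisimple part of the monodromy.
\end{proposition}
\begin{proof}
Write $f'=f+\sum_{j=1}^Nx_jG_j$, where the $G_j$ are tuples in $\fm^d$. Let $\Theta$ be the function on $H_0=Z\times\C^N$ attached to the tuple $f+\sum s_jG_j$. It restricts to $\Phi$ on $\{s=0\}$ and to $\Phi'$ on $\{s=x\}$. Both of these subvarieties contain $A\times\{0\}$, which we identify with $A$. Let $H_0\supset H_1\supset\cdots\supset H_N$ be cut out by imposing in turn either the equations $s_j=0$ or the equations $s_j=x_j$. Let $\cM_j=\varphi_{\Theta|H_j}(-j)$. It suffices to show, for both flags, that
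$$R\Gamma_A\cM_{j+1}\sim_{p+N}R\Gamma_A\cM_j[1].$$
Indeed, both $R\Gamma_A\varphi_\Phi(-N)$ and $R\Gamma_A\varphi_{\Phi'}(-N)$ are then equivalent to $R\Gamma_A\cM_0[N]$.

Let $I$ stand for any one of $I^\gamma$, $\gamma\leq\beta$, or $I^{>\beta}$. By Theorem~\ref{uniform}, the functions $\Phi$, $\Phi'$ and $\Theta|_{s=s_0}$, for $s_0$ small, all have the same ideal $I$ along $A$. For general $s_0$, the $V$-filtration commutes with restriction to $s=s_0$, by transversality \cite{DMST}. Hence $I(\Theta)\subseteq I(\Phi)\cO_{H_0}$. By Lemma~\ref{sum}(ii), $I(\Theta|H_j)$ is contained in $I(\Phi)\cO_{H_j}$, and its restriction to $H_N$ contains $I(\Phi)$. By Nakayama's lemma,
$$I(\Theta|H_j)=I(\Phi)\cO_{H_j}\quad\text{near }A.$$
Write $F$ for $F_{-p-N}$. Then $F\cM_j$ is the sum of the quotients $I^\gamma/I^{>\gamma}$ for $\Theta|H_j$, over $\beta-1<\gamma\leq\beta$. So, if $\sigma$ is the equation of $H=H_{j+1}$ in $H_j$, then near $A$ the sheaf $F\cM_j$ has no $\sigma$-torsion and $F\cM_j/\sigma F\cM_j=F\cM_{j+1}$. In particular, $F\cH^0_H\cM_j=0$.

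Applying vanishing cycles to $R\Gamma_H\cO\to\cO$ gives a morphism $\cM_{j+1}\to R\Gamma_H\cM_j[1]$. View $\cH^1_H\cM_j$ as a module on $H$ by passing to the kernel of $\sigma$. By the proof of Lemma~\ref{sum}(ii), the induced map sends $w\in F\cM_{j+1}$ to $[\widetilde w/\sigma]$, where $\widetilde w\in F\cM_j$ lifts $w$. We check that it is bijective on $F$, using the strictness of $\cM_j\to\cM_j(*H)\to\cH^1_H\cM_j$. If $[\widetilde w/\sigma]=0$, then $\widetilde w/\sigma\in F\cM_j$, and so $w=0$. Conversely, a section of $F\cH^1_H\cM_j$ killed by $\sigma$ lifts to some $v\in F\cM_j(*H)$ with $\sigma v\in F\cM_j$. It is then the image of $\sigma v\bmod\sigma$. Thus the cone is $(p+N)$-negligible near $A$, and we conclude by applying $R\Gamma_A$.
\end{proof}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thmA}]
First fix $n$ and $k$, and let $N=n+1$, $\beta=k+1$. By \cite[Lemma 6.2]{FL1}, $\sum_{p\leq k}s_p$ is the number of spectral numbers less than $\beta$. The jumps of $I^\gamma(f)$ are the sums of a spectral number and a nonnegative integer, so at most $g\beta$ of them are less than $\beta$. By Lemma~\ref{hodge}(i), $\fm^{g\beta^2}\subseteq I^\beta(f)$. Proposition~\ref{compare} in case (H) now gives $H^n(M)\sim_{n-k}H^n(M')$. This proves the theorem with $d$ depending on $n$, $k$ and $g$.

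It remains to bound $n$. Write $f=f_0(x_1,\dots,x_c)+x_{c+1}^2+\cdots+x_{n+1}^2$ with $f_0\in\fm^3$. For $d\geq 3$, $f'$ is right equivalent to a function of the same form with $f_0'\equiv f_0\bmod\fm^d$. The function $f_0$ deforms to one with a nonsingular cubic leading term. After adding the squares, the spectrum of the latter contains $k+1+(3m+2-c)/6$ with multiplicity $c$. If $c>3m+2$, semicontinuity of the spectrum \cite{Steenbrink} gives $c\leq g$. Thus $c\leq\max(3m+2,g)$. Deleting two squares replaces $(n,k)$ by $(n-2,k-1)$, preserves $m$ and $\sum_{p\le k}s_p$, and changes the vanishing cohomology by a Tate twist \cite{MSS}. So we may assume that $k=0$ or $n+1\leq c+2$. In either case, $n$ and $k$ are bounded in terms of $m$ and $g$.
\end{proof}

\subsection{Local complete intersections}\label{lcicase}
Let $X$ be $k$-Du Bois. By Theorem~\ref{thmFL} and \cite[Proposition 2.11]{FL1}, the surjection $H^n(M)\to H^n(L)$ is bijective on $F^{n-k}$. So $T_k(X)$ may be computed from $H^n(L)$, for any smoothing.

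\begin{proof}[Proof of Theorem~\ref{thmB}]
We use case (L), with $N=n+r$ and $\beta=r+k$, so that $p=n+r-k$. By \cite{MP2} and \cite{CDMO}, $X$ is $k$-Du Bois $\iff$ the minimal exponent of $\Phi$ along $A$ is at least $\beta$ $\iff$ $1\in I^\beta(\Phi)$ along $A$. Since $\Phi$ is singular along $A$, this minimal exponent is at most $N/2$ \cite[Corollary 1.3]{SY}. Hence $r+2k\leq n$, and there are only finitely many possibilities for $(N,r,\beta)$. Theorem~\ref{uniform}, with $\ell=0$, shows that $X'$ is $k$-Du Bois.

Shrink $\C^N$ so that $\varphi_\Phi$ and $\varphi_{\Phi'}$ are supported in $A$. By Proposition~\ref{compare}, $H^0(A,\varphi_\Phi)\sim_pH^0(A,\varphi_{\Phi'})$. It therefore suffices to prove that
\begin{equation}\label{link}
H^0(A,\varphi_\Phi)\sim_pH^n(L)(-r).
\end{equation}

For an lci variety $W$ of dimension $e$, let $\cK_W$ be the cone of the duality morphism $\Q_W[e]\to\bD(\Q_W[e])(-e)$. Take $W=\{\Phi=0\}$. The duality morphism factors through the unipotent nearby cycles. Its first factor is injective with cokernel $\varphi_{\Phi,1}$, and its second is surjective with kernel $\varphi_{\Phi,1}(1)$. So $\cK_W$ is the cone of a morphism $\varphi_{\Phi,1}(1)\to\varphi_{\Phi,1}$. As $I^\gamma(\Phi)$ has no jumps below $\beta$, both $\varphi_{\Phi,1}(1)$ and $\varphi_{\Phi,\neq1}$ are $p$-negligible. Hence $\varphi_\Phi\sim_p\cK_W$.

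Let $\overline W=W/\C^*\subseteq\C^N\times\PP^{r-1}$, with projection $\pi$ to $\C^N$. The fibers of $\pi$ are $\PP^{r-1}$ over $X$ and $\PP^{r-2}$ elsewhere. The powers of the hyperplane class give a morphism
$$\bigoplus_{i=0}^{r-2}\Q_{\C^N}(-i)[N+r-2-2i]\to R\pi_*\Q_{\overline W}[N+r-2],$$
with cone $\Q_X[n](1-r)$. Composing it with the duality morphism and with its own dual gives an isomorphism, as one checks at a general point of $\C^N$. Splitting off this summand, we find that $R\pi_*\cK_{\overline W}(r-1)$ is the cone of a morphism $\Q_X[n]\to\bD(\Q_X[n])(-n)$ which is an isomorphism away from $0$. Its image is the intersection complex, so its kernel is $H^{n-1}(L)$ and its cokernel is $H^n(L)$. Thus
$$H^0(\PP^{r-1},\cK_{\overline W})=H^n(L)(1-r),\qquad H^i(\PP^{r-1},\cK_{\overline W})=0\text{ for }i>0.$$
Finally, $\cK_W$ is the pullback of $\cK_{\overline W}[1]$. The Gysin sequence for $A\to\PP^{r-1}$ gives $H^0(A,\cK_W)\cong H^n(L)(-r)$, and (\ref{link}) follows.
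\end{proof}

\subsection{Boundedness}

\begin{proof}[Proof of Corollary~\ref{corC}]
In the hypersurface case, first delete pairs of squares as above. In both cases the number of variables is then bounded. Let $G$ be a general tuple of forms of degree $d$, and let $X_t=\{f+tG=0\}$. For small $t$, $X_t$ is an isolated singularity, and $T_k(X_t)\cong T_k(X)$ by Theorem~\ref{thmA} or Theorem~\ref{thmB}. Since $X_t=\{G+t^{-1}f=0\}$, semicontinuity gives $\mu(X_t)\leq\mu(G)$ for all but finitely many $t$. By finite determinacy, the $X_t$ for small $t\neq0$ can be defined by polynomials of bounded degree, and so they lie in finitely many algebraic families. The last statement is the case $g=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
There is an exact sequence of mixed Hodge structures
$$H^n(Y_0)\to H^n_{\lim}\to\bigoplus_xH^n(M_x),$$
where $x$ runs over the singular points of $Y_0$, and $H^n(Y_0)$ has weights $\leq n$. So a simple subquotient of $H^n_{\lim}$ of weight $>n$ occurs in some $H^n(M_x)$. If $F^{n-k}\neq0$ on it, then it occurs in $T_k(Y_0,x)$, and Corollary~\ref{corC} applies.
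\end{proof}

\begin{thebibliography}{CDMO}

\bibitem[App26]{Approx} \emph{The Musta\c{t}\u{a}-Olano-Popa $\fm$-adic approximation conjecture for Hodge ideals}, arXiv:2612.32510.

\bibitem[Art69]{Artin} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BS05]{BS} N. Budur and M. Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. \textbf{14} (2005), 269--282.

\bibitem[CDMO]{CDMO} Q. Chen, B. Dirks, M. Musta\c{t}\u{a}, and S. Olano, \emph{$V$-filtrations and minimal exponents for locally complete intersection singularities}, arXiv:2208.03277.

\bibitem[dFEM10]{dFEM} T. de Fernex, L. Ein, and M. Musta\c{t}\u{a}, \emph{Shokurov's ACC conjecture for log canonical thresholds on smooth varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem[dFM09]{dFM} T. de Fernex and M. Musta\c{t}\u{a}, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 491--515.

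\bibitem[DMST06]{DMST} A. Dimca, Ph. Maisonobe, M. Saito, and T. Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. \textbf{336} (2006), 901--924.

\bibitem[FL23]{FL2} R. Friedman and R. Laza, \emph{Deformations of Calabi-Yau varieties with $k$-liminal singularities}, arXiv:2302.08488.

\bibitem[FL24]{FL1} R. Friedman and R. Laza, \emph{The higher Du Bois and higher rational properties for isolated singularities}, J. Algebraic Geom. \textbf{33} (2024).

\bibitem[Hir64]{Hironaka} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[IP99]{IP} S. Ishii and Yu. Prokhorov, \emph{Hypersurface exceptional singularities}, arXiv:math/9910123.

\bibitem[Kol08]{Kollar} J. Koll\'ar, \emph{Which powers of holomorphic functions are integrable?}, arXiv:0805.0756.

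\bibitem[KS92]{KS} M. Kreuzer and H. Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992), 137--147.

\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MSS16]{MSS} L. Maxim, M. Saito, and J. Sch\"urmann, \emph{Thom-Sebastiani theorems for filtered $\cD$-modules and for multiplier ideals}, arXiv:1610.07295.

\bibitem[MP20]{MP1} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[MP22]{MP2} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Par25]{Park} S. G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

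\bibitem[Sai74]{KSaito} K. Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. \textbf{23} (1974), 289--325.

\bibitem[Sai88]{MHP} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.

\bibitem[Sai90]{MHM} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem[Sai91]{SaitoSt} M. Saito, \emph{On Steenbrink's conjecture}, Math. Ann. \textbf{289} (1991), 703--716.

\bibitem[Sai94]{SaitoMic} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[SY23]{SY} C. Schnell and R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[Ste85]{Steenbrink} J. H. M. Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem[Yon90]{Yonemura} T. Yonemura, \emph{Hypersurface simple K3 singularities}, Tohoku Math. J. \textbf{42} (1990), 351--380.

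\end{thebibliography}
\end{document}
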